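\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title[Pluricanonical systems on 3-folds of large volume]{Pluricanonical systems on 3-folds of large volume: a proof without induction on log canonical centres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Math classification:} 14J30, 14E05}

\begin{abstract}
We give one short proof of Di Biagio's theorems on the plurigenera, the birationality of pluricanonical maps and the fourth canonical map of threefolds of general type with large volume. No log canonical centre has to be cut down, and all sections are lifted by Kawamata--Viehweg vanishing. The required volumes also become smaller.
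\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety of general type and let $P_l=h^0(X,lK_X)$. A basic problem is to decide for which $l$ the plurigenus $P_l$ is positive, and for which $l$ the system $|lK_X|$ gives a birational map. On surfaces $l\geq2$ and $l\geq5$, respectively, are enough (see \cite{Bombieri}). Hacon--McKernan and Takayama, following Tsuji, proved that bounds depending only on the dimension always exist (see \cite{HM}, \cite{Takayama}).

Todorov discovered that the bounds for surfaces remain valid for threefolds of large volume (see \cite{Todorov}). Di Biagio lowered the required volume, estimated the higher plurigenera and determined when $|4K_X|$ is birational (see \cite[Theorems 1.1, 1.2 and 1.5]{DiBiagio}). The purpose of this paper is to give a simpler proof of these three theorems, in the following stronger form.

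\begin{theorem} (see Theorem \ref{plurigenera}). \label{intro1}
Let $X$ be a smooth projective threefold of general type. If $\vol(X)>33600$ then $P_l\geq\max\{2,l-1\}$ for all $l\geq2$.
\end{theorem}

\begin{theorem} (see Theorem \ref{birational}). \label{intro2}
Let $X$ be a smooth projective threefold of general type and let $l\geq5$. If $\vol(X)>1920/(l-2)^3$ then $|lK_X|$ is birational. In particular this holds for all $l\geq5$ when $\vol(X)\geq72$.
\end{theorem}

\begin{theorem} (see Corollary \ref{fourth}). \label{intro3}
Let $X$ be a smooth projective threefold of general type with $\vol(X)>240$. Then $|4K_X|$ fails to be birational exactly when $X$ is birational to a fibre space over a curve whose general fibre is a smooth minimal surface of general type with volume $1$ and $p_g=2$.
\end{theorem}

The corresponding volumes in \cite{DiBiagio} are $879^3$ (for $P_2\geq1$), $2\cdot1917^3$ and $2\cdot6141^3$. That paper also has finer bounds, depending on $l$ and on the genera of the curves on $X$, and they too are contained in the statements above (see Remarks \ref{compare1} and \ref{compare2}). We do not treat its corollaries on the birationality of $|2K_X|$ and $|3K_X|$, or its results in dimension at least four.

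The subject has advanced since then. M.~Chen obtained birationality for $l\geq5$ when $\vol(X)>12^3$ (see \cite{Chen}), and Chen--Ding when $\vol(X)\geq86$ (see \cite{CD}). J.~Xu proved Theorem \ref{intro3} for $\vol(X)>30^3$ (see the account in \cite[\S1]{JL}). Jiang--Liu showed that the bicanonical image has dimension at least two when $\vol(X)>12^6$ (see \cite{JL}). The proofs in \cite{Todorov}, \cite{DiBiagio}, \cite{Chen}, \cite{CD} and \cite{JL} all create a log canonical centre and then lower its dimension by the inductive method of Angehrn--Siu, Hacon--McKernan and Takayama. This method rests on extension theorems for pluricanonical forms or on subadjunction. Centres of small volume then need a further argument, such as McKernan's covering families of tigers.

Here the induction is removed, and those tools go with it. Our starting point is that a surface of large canonical degree cannot be a fixed component of high multiplicity of the linear system used to create the centre, because it would use up too much volume. It follows that either $X$ has a pencil of surfaces of small degree, or the very first centre can be taken to be a point or a curve (Proposition \ref{dichotomy}). On a curve the sections that we lift form a complete linear series, whose degree is estimated by Serre duality (Proposition \ref{curves}). With a pencil we restrict to two fibres (Proposition \ref{pencil}). The same three propositions yield all three theorems. Beyond textbook material, which includes minimal models of threefolds, we quote only facts about surfaces.

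Several ingredients have earlier sources. The distinction between a pencil and a family with two members through a general point is Todorov's. Estimating fixed components through volumes is familiar from the study of adjoint series (cf.\ \cite[\S7]{Lectures}). Sections are lifted directly from one-dimensional centres in \cite[\S5]{JL}, and inequality \eqref{subadj} below is the curve case of Kawamata's subadjunction \cite{Kawamata}, which here comes out of the argument. Our treatment of pencils follows \cite{Chen} and \cite[Lemma 2.1]{CD}, except that the canonical restriction inequality (cf.\ \cite[Lemma 2.1]{CC}) is deduced from the negativity lemma. Bounding the colength of a multiplier ideal by $P_2$, as we do in Lemma \ref{colength}, goes back to Koll\'ar (see \cite[Appendix]{CCJ} and \cite[\S3]{JL}).

\section{Preliminaries}

\subsection{Notation}
The ground field is $\mathbb{C}$, and we follow the terminology of \cite{KM}. Our statements are birationally invariant. So from now on $X$ is a \emph{minimal} threefold of general type: it is projective, $\Q$-factorial and terminal, and $K:=K_X$ is nef and big. Its singular points are isolated. We put $V:=K^3=\vol(X)$. For a resolution $\pi:W\to X$ we always write
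$$L:=\pi^*K,\qquad K_W=L+R,$$
where $R$ is effective and exceptional. A \emph{fibre space} is a surjective morphism of smooth projective varieties with connected fibres. A \emph{$(1,2)$-surface} is a smooth projective surface of general type with volume $1$ and $p_g=2$.

Points are \emph{very general} if they lie outside a suitable countable union of proper closed subsets. In particular a very general point of $X$ is smooth, is not a base point of any non-empty $|lK|$ and, since $X$ is of general type, lies on no curve of geometric genus $\leq1$. A linear system that separates any two distinct very general points is birational.

\subsection{Vanishing and surfaces}
We use the Kawamata--Viehweg theorem in the following form (see \cite[\S2.5]{KM}). Let $H$ be an integral divisor on a smooth projective variety $W$. Suppose that $H\equiv K_W+\Delta+Q$, where $Q$ is a nef and big $\Q$-divisor and $\Delta$ has simple normal crossing (snc) support and coefficients in $[0,1)$. Then $H^1(W,H)=0$, and $R^1\pi_*\OO_W(H)=0$ for every birational morphism $\pi$ onto a projective variety.

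The next theorem is the case of \cite[Proposition 4]{Masek} in which the two points lie outside the support of $\lceil M\rceil-M$. The lemma after it is \cite[Lemma 2.5]{CC}.

\begin{theorem}[Ma\c{s}ek] \label{masek}
Let $M$ be a nef $\Q$-divisor on a smooth projective surface $F$ and let $\beta\geq2$. Suppose that $M^2>2\beta^2$ and that $M\cdot C\geq2\beta/(\beta-1)$ for every irreducible curve $C$ through a very general point. Then $|K_F+\lceil M\rceil|$ is birational.
\end{theorem}

\begin{lemma} \label{degreetwo}
On a minimal surface of general type that is not a $(1,2)$-surface, every curve through a very general point has canonical degree at least $2$.
\end{lemma}

\subsection{Two estimates on volumes}
If $H$ is a nef $\Q$-divisor and $N$ is a big $\Q$-divisor on $X$, then
\begin{equation} \label{hodge}
(H^2\cdot N)^3\geq(H^3)^2\vol(N).
\end{equation}
For nef $N$ this is the Hodge-type inequality \cite[Theorem 1.6.1]{Laz}. The general case follows by Fujita approximation \cite[Theorem 11.4.4]{Laz}.

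By a \emph{family of surfaces} we mean a flat family of distinct prime divisors of $X$ parametrized by an irreducible curve. We shrink the curve so that all members are numerically equivalent. The following count is standard.

\begin{lemma} \label{big}
Let $S$ be a member of a family of surfaces and let $d=K^2\cdot S$. Then $\mu K-S$ is big for every rational $\mu>3d/V$.
\end{lemma}

\begin{proof}
Choose a rational $a>1/\mu$ with $3ad<V$. For $m$ large and divisible we have $h^0(X,mK)=Vm^3/6+O(m^2)$ and $h^0(S,mK|_S)=dm^2/2+O(m)$. By semicontinuity, containing $am$ general members of the family imposes at most $adm^3/2+O(m^2)$ conditions on $|mK|$. Hence $K-aS$ is pseudoeffective. Since $K$ is big and $\mu>1/a$, the lemma follows.
\end{proof}

\subsection{The three main steps}

\begin{proposition} \label{dichotomy}
Let $\lambda$ be a rational number with $\lambda^3V>240$. Then at least one of the following holds.
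\begin{enumerate}[\rm(A)]
\item For any two distinct very general points $x,y$ there is an effective $\Q$-divisor $D$ such that $\lambda K-D$ is nef, $(X,D)$ is klt at neither point, and every component of $D$ through $x$ or $y$ has coefficient $<1$.
\item There are a resolution $\pi:W\to X$ and a fibre space $f:W\to B$ over a curve whose general fibre $F$ satisfies $L^2\cdot F\leq20/\lambda^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $H=\lambda K$ and $v=H^3>240$. Call a prime divisor $S$ \emph{small} if $H^2\cdot S\leq20$.

Suppose first that there are at most countably many small divisors, so that $x$ and $y$ lie on none of them. For $m=k!$ with $k\gg0$, let $\Lambda_m\subseteq|mH|$ consist of the divisors of multiplicity $\geq3m$ at both points. Then
$$\dim\Lambda_m\geq h^0(mH)-1-2\binom{3m+2}{3}=(v-54)\frac{m^3}{6}+O(m^2).$$
Let $D$ be $1/m$ times a general member. We claim that $D$ satisfies (A) for some $m$. If not, by Bertini's theorem every $\Lambda_m$ has a fixed component of multiplicity $\geq m$ through $x$ or $y$. Every later system contains a multiple of a given member of the first one, so only finitely many prime divisors occur in this way. One of them, say $S$, occurs for infinitely many $m$, and therefore $\vol(H-S)\geq v-54$. As $S$ is not small, \eqref{hodge} gives
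$$(v-20)^3>\bigl(H^2\cdot(H-S)\bigr)^3\geq v^2(v-54).$$
This says that $6v^2<1200v-8000$. Hence $v<200$, a contradiction.

Suppose now that there are uncountably many small divisors. The Hilbert scheme has countably many components, so there is a family of surfaces whose members $S$ are small. Its total space maps to $X$ by a dominant, generically finite morphism. If this morphism is birational, we obtain (B) by resolving the induced map from $X$ to the parameter curve.

Otherwise two distinct members pass through a general point, and we prove (A). We have $3K^2\cdot S/V\leq60/(\lambda^2V)<\lambda/4$. By Lemma \ref{big}, for $k=2,3,4$ we can fix decompositions $H-kS\equiv A_k+N_k$ with $A_k$ ample and $N_k$ effective. Very general points $x,y$ lie on no $N_k$. Take two distinct members through $x$ and two through $y$, and let $T\equiv kS$ be their reduced union. It has multiplicity $\geq2$ along a curve through $x$ and along a curve through $y$. Choose an effective integral divisor $T'$ that contains these curves and no component of $T$. For small rational $\eta>0$ set
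$$D=(1-\eta)T+2\eta T'+N_k.$$
Then $D$ has multiplicity $\geq2$ along both curves, so $(X,D)$ is klt at neither point. Its components through $x$ or $y$ have coefficient $<1$, and $H-D\equiv A_k+\eta(T-2T')$ is ample.
\end{proof}

\begin{proposition} \label{curves}
In case {\rm(A)}, $P_l\geq2$ for $l>1+\lambda$, and $|lK|$ is birational for $l>2(1+\lambda)$.
\end{proposition}

\begin{proof}
Fix $l>1+\lambda$ and take $x,y,D$ as in (A).

\emph{Step 1: choice of a divisor $E$.} This is the usual perturbation of Kawamata and Shokurov. By Kodaira's lemma there is a resolution $\pi:W\to X$ on which $L\equiv A+N$, with $A$ ample and $N$ effective, and such that $N$, $\pi^*D$ and the exceptional locus are supported on an snc divisor $\sum E_i$. For a small rational $\eta>0$ put
$$\lambda'=\lambda+\eta,\qquad\Gamma_c=c\,\pi^*D+\eta N-R\quad(0\leq c\leq1).$$
We take $\eta$ so small that the assumed inequality for $l$ still holds with $\lambda'$ in place of $\lambda$, that all coefficients of $\Gamma_0$ are $<1$, and that the coefficients which are $<1$ in $\pi^*D-R$ remain so in $\Gamma_1$. After increasing the coefficients of $N$ slightly, and adjusting $A$, no two $E_i$ reach coefficient $1$ in $\Gamma_c$ for the same $c$.

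Let $c\in(0,1]$ be the least value for which each of $x,y$ lies in the image of a component of coefficient $\geq1$, and put $\Gamma=\Gamma_c$. Let $Z\subset X$ be the union of the images of the components of $\Gamma$ of coefficient $>1$. By minimality one of the points, say $x$, is not in $Z$. Thus exactly one component $E$ has coefficient $1$, and $Y=\pi(E)$ satisfies
$$x\in Y\setminus Z,\qquad y\in Y\cup Z.$$
The components of $D$ through $x$ have coefficient $<1$, so $Y$ is a point or a curve.

\emph{Step 2: lifting from $E$.} For an integer $m\geq1+\lambda'$ let $M_m=\lceil mL-\Gamma\rceil+E$. Since $\pi_*M_m\leq mK$, sections of $M_m$ are sections of $mK$. The divisor $\lambda L-c\,\pi^*D$ is nef, so $A'=\eta A+\lambda L-c\,\pi^*D$ is ample, and
\begin{equation} \label{adjoint}
M_m-E\equiv K_W+\Delta_m+A'+(m-1-\lambda')L,
\end{equation}
where $\Delta_m=\lceil mL-\Gamma\rceil-(mL-\Gamma)$. This divisor is supported on $\sum E_i$, and it does not contain $E$ because $K$ is Cartier near $x$. By vanishing, the map
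$$\pi_*\OO_W(M_m)\longrightarrow\mathcal{G}_m:=\pi_*\OO_E(M_m)$$
is surjective, both as a map of sheaves and on global sections.

Over the open set where $mK$ is Cartier we have $M_m=mL-\lfloor\Gamma-E\rfloor$. There the sheaf $\pi_*\OO_W(M_m)$ equals $\OO_X(mK)$ outside $Z$, its sections vanish on $Z$, and the kernel of the above map consists of the sections vanishing on $Y$. So on this open set
\begin{equation} \label{subsheaf}
\mathcal{G}_m\subseteq\OO_Y(mK),\quad\text{with equality outside }Z.
\end{equation}

If $Y=\{x\}$ then $y\in Z$, and we obtain a section of $lK$ that vanishes at $y$ and not at $x$. Since $y$ is not a base point of $|lK|$, we also get $P_l\geq2$.

\emph{Step 3: the case of a curve.} Let $\nu:C\to Y$ be the normalization, $g\geq2$ its genus, $p:E\to C$ the induced morphism and $e=K\cdot Y$. The sheaf $G_m=p_*\OO_E(M_m)$ is torsion free and $\nu_*G_m=\mathcal{G}_m$. By \eqref{subsheaf} it is a line bundle. We claim that
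\begin{equation} \label{degree}
\deg G_m>2g-2+(m-1-\lambda')e.
\end{equation}
Indeed, write $G_m=\OO_C(K_C+\xi)$. If $\deg\xi\leq(m-1-\lambda')e$, then $(m-1-\lambda')L|_E-p^*\xi$ is nef. Restricting \eqref{adjoint} to $E$ and applying vanishing there, we find $H^1(E,M_m|_E-p^*\xi)=0$. But by the Leray spectral sequence this group contains $H^1(C,K_C)\neq0$. This proves the claim.

We use \eqref{degree} twice. First take $m$ such that $mK$ is Cartier on all of $X$. Then $\nu_*G_m\subseteq\OO_Y(mK)\subseteq\nu_*\nu^*\OO_Y(mK)$ with cokernels of finite length, and comparing Euler characteristics gives $\deg G_m\leq me$. Hence
\begin{equation} \label{subadj}
(1+\lambda')e>2g-2.
\end{equation}
Now take $m=l$. From \eqref{degree} and \eqref{subadj} we get
$$\deg G_l>\frac{l}{1+\lambda'}\,(2g-2).$$
Thus $\deg G_l\geq2g-1$, and $P_l\geq h^0(G_l)\geq g\geq2$.

If $l>2(1+\lambda')$ then $\deg G_l>4g-4\geq2g$, so $G_l$ is very ample. Away from $Z$ and the singular points of $X$, the $\nu_*\OO_C$-module $\mathcal{G}_l$ is invertible over $\OO_Y$ by \eqref{subsheaf}, so $\nu$ is an isomorphism there. Choose a section of $G_l$ that is non-zero at $x$ and, if $y\notin Z$, zero at $y$. Its lift is a section of $lK$ that is non-zero at $x$, and it vanishes at $y$ whether or not $y\in Z$.
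\end{proof}

In case (B) the general fibre $F$ is of general type. We write $\sigma:F\to\Sigma$ for the morphism to its canonical model and $d=L^2\cdot F$.

\begin{proposition} \label{pencil}
In case {\rm(B)}, let $\mu>3d/V$ be rational, let $l>1+2\mu$ be an integer and put $t=\frac{l+1}{1+\mu}-2$. Then
$$d\leq K_\Sigma^2\leq(1+\mu)^2d.$$
Moreover for general $F$ there is an effective $\Q$-divisor $\Delta\equiv(l-1-t)K_\Sigma$ on $\Sigma$ such that $M=\sigma^*((l-1)K_\Sigma-\Delta)\equiv t\sigma^*K_\Sigma$ has the following properties:
\begin{enumerate}[\rm(i)]
\item $P_l\geq2h^0(F,K_F+\lceil M\rceil)$;
\item if $|K_F+\lceil M\rceil|$ is birational for general $F$, then so is $|lK|$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{big} we can write $\mu L\equiv F+N$ with $N$ effective. We fix $N$, blow up so that $N+R$ has snc support, and then take $F$ general. Consider
$$G=(K_F-\sigma^*K_\Sigma)+(N-R)|_F\equiv(1+\mu)L|_F-\sigma^*K_\Sigma,$$
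whose first summand is effective. We claim that $G\geq0$. Let $S=\pi(F)$ and let $\rho:F\to S^\nu$ be the birational morphism to the normalization of $S$. As $K_W+F+N-R$ is numerically trivial over $X$, it equals $\pi^*(K+S+\pi_*N)$. By adjunction on the smooth locus of $X$, the divisor $\rho_*((N-R)|_F)$ is the conductor plus the pull-back of $\pi_*N$. Hence $\rho_*G\geq0$. Since $-G$ is $\rho$-nef, the negativity lemma \cite[Lemma 3.39]{KM} proves the claim. Both $K_F-L|_F=R|_F$ and $G$ are therefore effective, and taking volumes gives the bounds for $K_\Sigma^2$.

Put $\Theta=(l-1)R+2N$ and $H=lK_W-\lfloor\Theta\rfloor\leq lK_W$. For distinct general fibres $F_1,F_2$ we have
$$H-F_1-F_2\equiv K_W+(\Theta-\lfloor\Theta\rfloor)+(l-1-2\mu)L.$$
By vanishing, the map
\begin{equation} \label{twofibres}
H^0(W,H)\longrightarrow H^0(F_1,H|_{F_1})\oplus H^0(F_2,H|_{F_2})
\end{equation}
is surjective. Set $M=(l-1)K_F-\Theta|_F-tG$ and $\Delta=\sigma_*(\Theta|_F+tG)$. Since $t(1+\mu)=l-1-2\mu>0$, we have $\Delta\geq0$ and $M\equiv t\sigma^*K_\Sigma$. In particular $M=\sigma^*\sigma_*M$ has the stated form. Finally $F$ is transverse to $\Theta$, so
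$$H|_F=lK_F-\lfloor\Theta|_F\rfloor\geq K_F+\lceil M\rceil.$$
Now (i) follows from \eqref{twofibres}. Under the hypothesis of (ii), \eqref{twofibres} shows that $|H|$ distinguishes general fibres and is birational on each of them, so it is birational.
\end{proof}

\section{Plurigenera of threefolds of large volume}

To use Proposition \ref{pencil} for small $l$, we show that a numerically small $\Delta$ imposes few conditions. Let $\Sigma$ be the canonical model of a surface of general type. For a prime divisor $E$ over $\Sigma$ let $a(E)\geq1$ be its log discrepancy. A germ $\varphi$ at a point $z$ lies in the multiplier ideal $\JJ(\Delta)$ if and only if $\ord_E\varphi+a(E)>\ord_E\Delta$ for every $E$ whose centre contains $z$.

\begin{lemma} \label{colength}
Let $\Delta\equiv\epsilon K_\Sigma$ be an effective $\Q$-divisor with $7\epsilon K_\Sigma^2<1$. Then $h^0(\OO_\Sigma(lK_\Sigma)\otimes\JJ(\Delta))\geq\binom l2$ for all $l\geq2$.
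\end{lemma}

\begin{proof}
The divisor $K_\Sigma$ is ample and Cartier, and $K_\Sigma\cdot7\Delta<1$. So the coefficients of $7\Delta$ are $<1$, and the ideals $\JJ(7\Delta)\subseteq\JJ(\Delta)$ have finite colength. Since $K_\Sigma-7\Delta$ is ample, vanishing on a log resolution gives $H^1(\OO_\Sigma(2K_\Sigma)\otimes\JJ(7\Delta))=0$. Thus $\JJ(7\Delta)$ has colength at most $P_2(\Sigma)$.

We claim that $\JJ(\Delta)$ has colength less than $P_2(\Sigma)$. As $P_2(\Sigma)>0$, we may assume that $\JJ(\Delta)$ is non-trivial at some point $z$, and it is enough to show that $\JJ(7\Delta)\neq\JJ(\Delta)$. Let $h$ be a general element of the maximal ideal of $z$. If $z$ is smooth, the divisor of $h$ is smooth. Otherwise $z$ is a Du Val point, and on the minimal resolution the divisor of $h$ is the fundamental cycle plus smooth transverse branches (see \cite{Artin}). In either case we get an snc divisor with coefficients $\leq6$ on a crepant resolution. Hence $\ord_Eh\leq6a(E)$ for every $E$ whose centre contains $z$.

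Let $j\geq1$ be least with $h^j\in\JJ(\Delta)$. Then $\ord_Eh^{j-1}+a(E)\leq\ord_E\Delta$ for some such $E$, and so
$$\ord_Eh^j+a(E)\leq\ord_E\Delta+6a(E)\leq7\ord_E\Delta.$$
Thus $h^j\notin\JJ(7\Delta)$, which proves the claim.

Since $P_l(\Sigma)=\binom l2K_\Sigma^2+\chi(\OO_\Sigma)$ for $l\geq2$, the dimension in the statement is at least $P_l(\Sigma)-P_2(\Sigma)+1\geq\binom l2$.
\end{proof}

\begin{theorem} \label{plurigenera}
If $V>33600$ then $P_l\geq\max\{2,l-1\}$ for all $l\geq2$.
\end{theorem}

\begin{proof}
Let $\mu=1/560$, so that $60/V<\mu$. Choose a rational $\lambda<1$ so close to $1$ that
$$\lambda^3V>240,\qquad\frac{60}{\lambda^2V}<\mu,\qquad\frac{20(1+\mu)^2}{\lambda^2}<21,$$
and apply Proposition \ref{dichotomy}. Recall that $P_{a+b}\geq P_a+P_b-1$ whenever $P_a,P_b>0$.

In case (A), Proposition \ref{curves} gives $P_2,P_3\geq2$ and shows that $|4K|$ and $|5K|$ are birational. As $X$ is not rational, $P_4,P_5\geq5$. The theorem follows from $P_{l+4}\geq P_l+4$.

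In case (B) we have $3d/V<\mu$, and we apply Proposition \ref{pencil} with $l=2,3$. The integer $K_\Sigma^2$ is at most $20$, and $\Delta\equiv\epsilon K_\Sigma$ with $\epsilon=(l+1)/561$. Hence $7\epsilon K_\Sigma^2\leq560/561$. Every section of $\OO_\Sigma(lK_\Sigma)\otimes\JJ(\Delta)$ pulls back to a section of
$$l\sigma^*K_\Sigma+K_{F/\Sigma}-\lfloor\sigma^*\Delta\rfloor=K_F+\lceil M\rceil.$$
So Lemma \ref{colength} gives $P_2\geq2$ and $P_3\geq6$. Then $P_4\geq3$, and the theorem follows from $P_{l+3}\geq P_l+5$.
\end{proof}

\begin{remark} \label{compare1}
Every case of \cite[Theorem 3.1]{DiBiagio} assumes $V>\alpha^3$ with $\alpha\geq93$. Since $33600<33^3$, all of them follow from Theorem \ref{plurigenera}.
\end{remark}

\section{Pluricanonical maps of threefolds of large volume}

\begin{theorem} \label{birational}
Let $l\geq4$ and $V>1920/(l-2)^3$. Then $|lK|$ is birational, unless $l=4$ and $X$ is birational to a fibre space over a curve whose general fibre is a $(1,2)$-surface.
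\end{theorem}

\begin{proof}
Choose a rational $\lambda<(l-2)/2$ with $\lambda^3V>240$ and apply Proposition \ref{dichotomy}. In case (A) we conclude by Proposition \ref{curves}.

In case (B) we have $3d/V\leq60/(\lambda^2V)<\lambda/4<(l-2)/8$. We apply Proposition \ref{pencil} with $\mu$ slightly larger than $3d/V$. Then $\mu<(l-2)/8$, and so
\begin{equation} \label{tbound}
t>\frac{6l-4}{l+6}\geq2.
\end{equation}
It remains to check that $M\equiv t\sigma^*K_\Sigma$ satisfies the hypotheses of Theorem \ref{masek}. Let $C$ be an irreducible curve through a very general point of $F$. Then $M\cdot C\geq t$, and by Lemma \ref{degreetwo} we have $M\cdot C\geq2t$ if $F$ is not a $(1,2)$-surface.

If $K_\Sigma^2\geq2$ then $M^2>8$ and $M\cdot C>4$, so we can take $\beta=2$.

If $K_\Sigma^2=1$ then $d\leq1$. We may thus assume that $\mu<(l-2)^3/640$, which gives
\begin{equation} \label{tbound2}
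t>\frac{l+1}{1+(l-2)^3/640}-2.
\end{equation}
For $l\geq5$ we get $t>7/2$, from \eqref{tbound2} if $l\leq9$ and from \eqref{tbound} if $l\geq10$. Then $M^2>49/4>98/9$ and $M\cdot C>7/2$, so we can take $\beta=7/3$. For $l=4$, \eqref{tbound2} gives $t>2.9$, hence $M^2>8$. If $F$ is not a $(1,2)$-surface then also $M\cdot C>4$, and we can take $\beta=2$.
\end{proof}

\begin{corollary} \label{fourth}
Let $V>240$. Then $|4K|$ fails to be birational exactly when $X$ is birational to a fibre space over a curve whose general fibre is a minimal $(1,2)$-surface.
\end{corollary}

\begin{proof}
On such a fibre space the fourth canonical system restricts to a subsystem of $|4K_F|$ on the general fibre $F$, and $|4K_F|$ is not birational for a $(1,2)$-surface (see \cite{Bombieri}). Conversely, if $|4K|$ is not birational, Theorem \ref{birational} gives a fibre space of $(1,2)$-surfaces. To make its general fibre minimal, pass to a relative minimal model and resolve its finitely many singular points.
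\end{proof}

\begin{remark} \label{compare2}
Suppose that $V>\alpha^3$. Since $1920<13^3$, Theorem \ref{birational} applies as soon as $\alpha\geq13/(l-2)$. The tabulated cases of \cite[Theorem 4.1]{DiBiagio} all assume $\alpha\geq69\sqrt[3]{2}$. The remaining ones assume, for a genus bound $g$ making the denominator positive, that
$$\alpha>\frac{3\sqrt[3]{2}\,(1+2\sqrt2)\,g}{g(l-1-4\sqrt2)-(l+1)},$$
and the right-hand side exceeds $14/(l-2)$. Every case of \cite[Corollary 4.6]{DiBiagio}, on the fourth canonical map, assumes $\alpha>141\sqrt[3]{2}$. So both statements follow, for all values of their parameters, from Theorem \ref{birational} and Corollary \ref{fourth}.
\end{remark}

\end{document}
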